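\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:}\quad}
\newcommand{\K}{{\cal K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{On the memory needed for weakly forcing the strong law of large numbers at a given rate in the bounded forecasting game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumon and Takemura showed that a strategy which remembers only the average of Reality's moves weakly forces the strong law of large numbers in the bounded forecasting game at the rate $\sqrt{\log n/n}$. We improve both the rate and the memory, and we determine the trade-off between them. Consider strategies whose betting proportion depends on the round and on one of finitely many states. Every rate $\psi(n)/\sqrt n$ allowed by the Erd\H{o}s--Feller--Kolmogorov--Petrowsky test can be weakly forced with $O(n\log\log n)$ states in round $n$. For regular $\psi$, the necessary and sufficient number of states is of the order
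\[
\frac{n}{\psi(n)^2-2\log\log n}\,\log\frac{\log n}{\log\psi(n)} .
\]
In particular, the upper half of the law of the iterated logarithm, with its sharp constant, can be weakly forced with any superlinear number of states, but not with $O(n)$ states.
\end{abstract}

\section{Introduction}

In the game-theoretic probability of Shafer and Vovk \cite{SV}, a limit theorem is proved by a betting strategy which makes Skeptic rich on every path where the theorem fails. One can then ask what resources the strategy needs. For the strong law of large numbers (SLLN) in the bounded forecasting game, the question of memory was raised in Section 3.5 of \cite{SV} and taken up by Kumon and Takemura \cite{KT}. Let $\bar x_n$ be the average of Reality's first $n$ moves. Their main theorem says that betting the proportion $c\bar x_{n-1}$ of the capital, $0<c\le1/2$, weakly forces
\begin{equation}\label{eq:KT}
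\limsup_n \frac{\sqrt n\,|\bar x_n|}{\sqrt{\log n}}\le 1 .
\end{equation}

If memory is disregarded, the best rate is known. The law of the iterated logarithm (LIL) is proved in Chapter 5 of \cite{SV}. Sasai, Miyabe and Takemura \cite{SMT} proved the Erd\H{o}s--Feller--Kolmogorov--Petrowsky (EFKP) test in game-theoretic form, and Sato, Miyabe and Takemura \cite{Sato} related the rate to the prior of a Bayesian strategy. Finite-time bounds of iterated logarithm type are given by Orabona and Jun \cite{OJ} and by Agrawal and Ramdas \cite{AR}. These strategies mix infinitely many accounts, and even the strategy of \cite{KT} stores a real number exactly. None of these results tells us how much Skeptic has to remember.

We answer this question, up to a constant factor in the number of memory states. Theorem \ref{thm:upper} gives explicit strategies, and Theorem \ref{thm:lower} gives a matching lower bound for all finite-state strategies. Some special cases are shown below, with $\ell_2(n)=\log\log n$ and $\ell_3(n)=\log\log\log n$.
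\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll|l}
eventual bound on $|\bar x_n|$ & & order of the number of states\\ \hline
$n^{-\delta}$ & $(0<\delta<1/2)$ & $n^{2\delta}$\\
$\sqrt{\log n/n}$ & & $n\,\ell_2(n)/\log n$\\
$\sqrt{(2+\gamma)\ell_2(n)/n}$ & $(\gamma>0)$ & $n$\\
$\sqrt{(2\ell_2(n)+\kappa\ell_3(n))/n}$ & $(\kappa>3)$ & $n\,\ell_2(n)/\ell_3(n)$
\end{tabular}
\end{center}
Thus (\ref{eq:KT}) is obtained with $o(n)$ states, although $\bar x_n$ takes $n+1$ values even if all moves are $\pm1$. In the last line, no strategy at all succeeds when $\kappa\le3$.

Finite-state gamblers go back to Schnorr and Stimm \cite{SS} and Feder \cite{Feder}. The closest trade-offs we know are those of Meron and Feder \cite{MF} and Dar and Feder \cite{DF} for prediction of individual sequences. The latter show that the best regret per round of a time-invariant machine with $k$ states, under square loss, is of the order $k^{-2/3}$. For time-varying machines, Ajtai et al.\ \cite{Ajtai} and Wang \cite{Wang} prove lower bounds for approximate counting by labelling each state with the extreme sums that lead to it. Our labels in Section \ref{sec:lower} are in the same spirit, and the free shift in Section \ref{sec:lil} has a counterpart in Wang's potential argument. Their bounds do not apply here, because Skeptic need not be able to estimate the sum. The sources of our strategies are indicated where they are used. To our knowledge, the lower bound and the resulting order of the memory are new.

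Like \cite{KT}, this paper is about weak forcing. The lower bound holds a fortiori for forcing. We count states only, and not the cost of computing the bets.

Section \ref{sec:game} defines finite-state strategies and explains informally where the formula comes from. The strategies are constructed in Section \ref{sec:upper}. The lower bound is proved in Section \ref{sec:lower} for rates away from LIL, and in Section \ref{sec:lil} for rates close to it. The Appendix contains the estimate from \cite{SMT} that we need.

\section{Finite-state strategies for the bounded forecasting game}
\label{sec:game}

We work with the following game from Section 3.2 of \cite{SV}.

\medskip\noindent
\textsc{Bounded Forecasting Game}\\
\textbf{Protocol:}\\
\hspace*{1em}$\K_0:=1$.\\
\hspace*{1em}FOR $n=1,2,\dots$:\\
\hspace*{3em}Skeptic chooses $M_n\in\mathbb R$.\\
\hspace*{3em}Reality chooses $x_n\in[-1,1]$.\\
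\hspace*{3em}$\K_n:=\K_{n-1}+M_nx_n$.
\medskip

A \emph{path} is an infinite sequence of Reality's moves, and a \emph{situation} is a finite one. A strategy \emph{weakly forces} an event $E$ if its capital is always nonnegative and $\limsup_n\K_n=\infty$ on every path outside $E$. Put $S_n=x_1+\dots+x_n$. For a positive sequence $\psi$ let
\[
E_\psi=\{\,|S_n|\le\sqrt n\,\psi(n)\ \text{ for all sufficiently large } n\,\}.
\]

A \emph{finite-state strategy} consists of finite sets $Q_0=\{q_0\},Q_1,Q_2,\dots$ and arbitrary maps $\epsilon_n:Q_{n-1}\to[-1,1]$ and $T_n:Q_{n-1}\times[-1,1]\to Q_n$. It plays
\[
M_n=\epsilon_n(q_{n-1})\K_{n-1},\qquad q_n=T_n(q_{n-1},x_n).
\]
Its \emph{number of states} in round $n$ is $w_n=|Q_n|$. So Skeptic knows the round, and the capital serves only to scale the bet. The strategy of \cite{KT} has this form, with the infinite state space $Q_n=[-1,1]$.

Define
\[
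\Delta(n)=\psi(n)^2-2\ell_2(n),\qquad
\Lambda(n)=\log\frac{\log n}{\log\psi(n)},\qquad
W_\psi(n)=\frac{n\Lambda(n)}{\Delta(n)} .
\]
We call $\psi$ \emph{regular} if, for large $n$, $\Delta(n)$ is nondecreasing and $\Delta(n)/n$ is nonincreasing with limit $0$, and if
\begin{equation}\label{eq:regular}
\liminf_n\frac{\Delta(n)}{\ell_3(n)}>3,\qquad
\gamma=\lim_n\frac{\Delta(n)}{\ell_2(n)}\ \text{ exists in }[0,\infty].
\end{equation}
Then, for large $n$, we have $\psi(n)\uparrow\infty$, $\psi(n)/\sqrt n\downarrow0$ and $\log2\le\Lambda(n)\le\ell_2(n)$. Finitely many values of $\psi$ do not affect $E_\psi$, so we specify such sequences only for large $n$.

Here is an informal explanation of $W_\psi$. To keep $S_n$ in the range $\pm\sqrt n\psi$ on a grid of mesh $h$, Skeptic needs about $\sqrt n\psi/h$ states. Reality can make the rounding errors add up to about $nh$, which raises $\psi^2$ by about $\psi\sqrt n\,h$. The room above LIL is $\Delta$, and this suggests $n\psi^2/\Delta$ states. For large $\psi$ Skeptic can do better. He follows the sum only over a short range and turns any overflow into capital. This replaces the factor $\psi^2$ by $\Lambda$.

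\section{Weakly forcing SLLN by rounded sums}
\label{sec:upper}

Our improvement of the theorem of Kumon and Takemura is the following.

\begin{theorem}\label{thm:upper}
{\rm (i)} Let $\psi$ be positive and nondecreasing, with
\begin{equation}\label{eq:EFKP}
\sum_n\frac{\psi(n)}{n}\,e^{-\psi(n)^2/2}<\infty .
\end{equation}
Then a finite-state strategy with $w_n\le 8n\ell_2(n)+1$ for large $n$ weakly forces $E_\psi$.

{\rm (ii)} Let $\psi$ be regular. Then a finite-state strategy with $w_n=O(W_\psi(n))$ weakly forces $E_\psi$.
\end{theorem}

The proof uses two strategies. The first gives (i) and the case $\gamma<\infty$ of (ii), and the second gives the case $\gamma=\infty$. We write
\[
[v]_h=\operatorname{sign}(v)\,h\lfloor |v|/h\rfloor,\qquad C_B(v)=\max(-B,\min(v,B))
\]
for rounding toward zero and for clipping.

\medskip\noindent{\bf The first strategy.}
Let $\phi$ be positive and nondecreasing, satisfy (\ref{eq:EFKP}), and have $\phi(n)\le2\sqrt{\ell_2(n)}$ for large $n$. Put $B_n=\sqrt n\,\phi(n)$. In the Appendix we construct positive even convex functions $f_n$ with
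\begin{equation}\label{eq:f}
f_0(0)=1,\qquad f_{n-1}(u)=\frac{f_n(u+1)+f_n(u-1)}2,\qquad f_n(B_n)\to\infty .
\end{equation}
Given any positive numbers $h_n$, let $u_0=0$ and
\begin{equation}\label{eq:first}
\epsilon_n=\frac{f_n(u_{n-1}+1)-f_n(u_{n-1}-1)}{2f_{n-1}(u_{n-1})},\qquad
u_n=[\,C_{B_n}(u_{n-1}+x_n)\,]_{h_n}.
\end{equation}
This is the usual bet attached to a potential (cf.\ \cite{OP}), applied to a rounded sum. The state is $u_n$, so $w_n\le 2B_n/h_n+1$.

Since $|u_n|\le|u_{n-1}+x_n|$ and $f_n$ is even and convex,
\[
f_n(u_n)\le f_n(u_{n-1}+x_n)\le f_{n-1}(u_{n-1})(1+\epsilon_nx_n).
\]
By induction $\K_n\ge f_n(u_{n-1}+x_n)$. On a path with bounded capital we therefore have $|u_{n-1}+x_n|<B_n$ for large $n$. From then on no clipping occurs, and $|u_n-u_{n-1}-x_n|\le h_n$. Hence (\ref{eq:first}) weakly forces
\begin{equation}\label{eq:firstbound}
|S_n|\le\sqrt n\,\phi(n)+\sum_{i\le n}h_i+O(1).
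\end{equation}
Below we use $\sum_{3\le i\le n}(i\ell_2(i))^{-1/2}\sim2\sqrt{n/\ell_2(n)}$.

For (i), replace $\psi$ by $\min(\psi,2\sqrt{\ell_2})$, which still satisfies (\ref{eq:EFKP}). Note that (\ref{eq:EFKP}) implies $\psi(n)\to\infty$. Take $\phi=\psi-3/\psi$, which satisfies (\ref{eq:EFKP}) because $\phi^2\ge\psi^2-6$, and take $h_n=(4n\ell_2(n))^{-1/2}$. Then $\sum_{i\le n}h_i\le(2+o(1))\sqrt n/\psi(n)$, so (\ref{eq:firstbound}) implies $E_\psi$. Also $2B_n/h_n\le8n\ell_2(n)$.

For (ii) with $\gamma<\infty$, choose $3<\kappa<\liminf\Delta/\ell_3$ and take $\phi^2=2\ell_2+\kappa\ell_3$. This $\phi$ satisfies (\ref{eq:EFKP}). For some $c>0$ and large $n$,
\[
\psi-\phi=\frac{\Delta-\kappa\ell_3}{\psi+\phi}\ge\frac{3c\Delta}{\sqrt{\ell_2}} .
\]
Take $h_n=c\Delta(n)/\sqrt{n\ell_2(n)}$. As $\Delta$ is nondecreasing,
\[
\sum_{i\le n}h_i\le(2+o(1))\,c\Delta(n)\sqrt{n/\ell_2(n)},
\]
and again (\ref{eq:firstbound}) implies $E_\psi$. Here $\Lambda\sim\ell_2$, so $w_n=O(n\ell_2(n)/\Delta(n))=O(W_\psi(n))$.

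\medskip\noindent{\bf The second strategy.}
Now let $\gamma=\infty$. The state will be a signed and clipped version of the cumulative sum statistic of Page \cite{Page}. Making the losses small by a rapidly growing function of a leaking sum is an idea of Kapralov and Panigrahy \cite{KP}.

Skeptic does not bet in the first $2^{k_0}$ rounds, where $k_0$ is large. For $k\ge k_0$, block $k$ consists of the rounds $N<n\le2N$, where $N=2^k$. In this block put
\[
\psi_k=\psi(N),\qquad \rho_k=\frac{\log\psi_k}{\log N}\le\frac12,\qquad h=\frac{\psi_k}{16\sqrt N},
\]
and let $B$ be the least multiple of $h$ with $\sinh(hB)\ge6/\rho_k^2$. Further put
\[
\eta_k=\frac1{\sinh(hB)},\qquad \Pi_k=\prod_{j=k_0}^k\frac1{1-2\eta_j},\qquad
g_k=\sqrt{\psi_k}\,\Pi_k,\qquad \alpha=\frac{\eta_kg_k}{h^2N}.
\]
At the start of the block the state is reset to $u_N=0$. In round $n$ Skeptic bets the proportion
\begin{equation}\label{eq:second}
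\epsilon_n=\alpha e^{-h^2}\sinh(h)\sinh(hu_{n-1}).
\end{equation}
He then computes $v=u_{n-1}+x_n$ and $v'=\operatorname{sign}(v)\,([\,|v|\,]_h-h)^+$, and sets $u_n=C_B(v')$. We call $z_n=|v'|-|u_n|\ge0$ the overflow.

We first estimate the parameters. With $y=\log\psi_k/\log2$,
\[
\log\Pi_k\le4\sum_{j=k_0}^k\eta_j\le\frac23\sum_{j=k_0}^k\rho_j^2
\le\frac23\int_0^\infty\min\Bigl(\frac12,\frac yt\Bigr)^2dt=\frac{2y}3\le\log\psi_k .
\]
Thus $\psi_k^{1/2}\le g_k\le\psi_k^{3/2}$. Moreover $h^2N=\psi_k^2/256$, and $hB=O(\Lambda(N))=o(\psi_k^2)$ because $\gamma=\infty$. If $k_0$ is large, it follows that
\begin{equation}\label{eq:param}
h\le1,\qquad B\le hN,\qquad \alpha\cosh(hB)\le\frac{2g_k}{h^2N}\le\frac14 .
\end{equation}
The number of states is at most $2B/h+1=O(N\Lambda(N)/\psi_k^2)$. This is $O(W_\psi(n))$, since in the block $\Delta(n)\le\psi(n)^2\le2\psi_k^2$ and $\Lambda(n)\ge\Lambda(N)-o(1)$.

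Next we bound the capital. For $r\ge h^2$ we have $\cosh(r-h^2)-e^{-h^2}\cosh r=e^{-r}\sinh(h^2)\le h^2$. For $0\le r<h^2$ we have $1-e^{-h^2}\cosh r\le h^2$. Since $|v'|\le(|v|-h)^+$, this gives
\[
\cosh(hv')\le e^{-h^2}\cosh(hv)+h^2 .
\]
By convexity, $\cosh(hv)\le\cosh(h)\cosh(hu_{n-1})+x_n\sinh(h)\sinh(hu_{n-1})$. Also $e^{-h^2}\cosh h\le e^{-h^2/2}\le1-h^2/4$. Therefore
\[
\alpha\cosh(hv')\le\alpha(1-h^2/4)\cosh(hu_{n-1})+\epsilon_nx_n+\alpha h^2 .
\]
By (\ref{eq:second}) and (\ref{eq:param}), $|\epsilon_n|\le\alpha h\cosh(hu_{n-1})\le h/4$, so $\epsilon_n^2\le\alpha h^2\cosh(hu_{n-1})/4$. From $\log(1+t)\ge t-t^2$ for $|t|\le1/2$ we get
\begin{align*}
\log(1+\epsilon_nx_n)&\ge\alpha\bigl\{\cosh(hv')-\cosh(hu_{n-1})-h^2\bigr\}\\
&\ge\alpha\bigl\{\cosh(hu_n)-\cosh(hu_{n-1})+h\sinh(hB)z_n-h^2\bigr\}.
\end{align*}
Put $Z_n=z_{N+1}+\dots+z_n$. Summation gives
\[
\log\K_n-\log\K_N\ge g_k\frac{Z_n}{hN}-\eta_kg_k .
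\]
Since $2\eta_j\Pi_j=\Pi_j-\Pi_{j-1}$, we have $\sum_{j=k_0}^k\eta_jg_j\le g_k/2$. Hence, throughout block $k$,
\[
\log\K_n\ge g_k\Bigl(\frac{Z_n}{hN}-\frac12\Bigr).
\]

Suppose that the capital is bounded on a path. As $g_k\to\infty$, we have $Z_n\le hN$ in all late blocks. Since $|v-v'|\le2h$, in these blocks
\[
|S_n-S_N|\le B+2hN+Z_n\le4hN=\tfrac14\,2^{k/2}\psi_k .
\]
Adding over the blocks, we obtain
\[
|S_n|\le\frac{\sqrt n\,\psi(n)}{4(1-2^{-1/2})}+O(1)\le0.86\sqrt n\,\psi(n)+O(1).
\]
So the path belongs to $E_\psi$, and Theorem \ref{thm:upper} is proved. \qed

\begin{remark}
The EFKP test {\rm\cite{Erdos,Feller}} says that, for positive nondecreasing $\psi$ and independent fair signs $x_n$, the event $E_\psi$ has probability one if (\ref{eq:EFKP}) holds and probability zero otherwise. A nonnegative martingale is almost surely bounded. Hence, if (\ref{eq:EFKP}) fails, no strategy weakly forces $E_\psi$, whatever its memory.
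\end{remark}

\section{Lower bound on the number of states}
\label{sec:lower}

We now show that the order in Theorem \ref{thm:upper}(ii) cannot be reduced.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that, for every regular $\psi$, every finite-state strategy weakly forcing $E_\psi$ satisfies
\[
\limsup_n\frac{w_n}{W_\psi(n)}\ge c_0 .
\]
\end{theorem}

The proof occupies this section and the next. We first find long intervals of rounds in which Skeptic can lose only a little. In such an interval we attach an estimate of the sum to every state. We then show that Reality can exploit the gaps between these estimates.

Fix $\psi$ and the strategy, and put $b_n=\sqrt n\,\psi(n)$. Let $P_\lambda$ be the law of independent signs with mean $\lambda$. The Kullback--Leibler divergence of $P_\lambda$ from $P_0$, per sign, is
\begin{equation}\label{eq:kl}
D(\lambda)=\sum_{i\ge1}\frac{\lambda^{2i}}{2i(2i-1)}\le\min\Bigl(\lambda^2,\ \frac{\lambda^2}2+\lambda^4\Bigr).
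\end{equation}
We use Ville's inequality: a nonnegative supermartingale starting from $x$ reaches the level $y>0$ with probability at most $x/y$.

Call a situation \emph{low} if the capital is less than $2$ in it and in all its prefixes. There is a low situation $s_0$ such that every low proper extension of $s_0$, of length $n$ say, satisfies $|S_n|\le b_n$. Otherwise, by repeated extension of the empty situation, we would obtain a path outside $E_\psi$ on which the capital stays below $2$. Call the low proper extensions of $s_0$ \emph{safe}. Put
\[
R(s)=\log\frac2{\K(s)},\qquad R_m=\sup\{R(s): s\text{ is safe and has length }m\}.
\]
Appending the move $0$ preserves safety, so $R_m$ is positive and nondecreasing for large $m$.

\begin{lemma}\label{lem:reserve}
For large $m$ we have $R_m\le6\psi(m)^2$. If $m_j\uparrow\infty$ are integers with $\log m_j=o(j^2)$, then for infinitely many $j$
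\begin{equation}\label{eq:slow}
\log\frac{R_{m_{j+1}}}{R_{m_j}}<\frac{6\log\psi(m_j)}j .
\end{equation}
\end{lemma}

\proof
Let $s$ be safe of length $m$. By symmetry assume $S_m\ge0$. Append $m$ random signs, and let $A$ be the event that their sum exceeds $2b_m$. Since $2b_m\ge b_{2m}$, on $A$ the capital must reach $2$. So $P_0(A)\le e^{-R(s)}$ by Ville's inequality. For $\lambda=(2\psi(m)+2)/\sqrt m<1$, Chebyshev's inequality gives $P_\lambda(A)\ge3/4$. The divergence does not increase when only $A$ is observed. Hence
\[
(2\psi(m)+2)^2\ge mD(\lambda)\ge P_\lambda(A)\log\frac1{P_0(A)}-\log2\ge\frac34R(s)-\log2 ,
\]
which gives the first claim.

Fix a large $j_0$ and put $y_j=1+\log(R_{m_j}/R_{m_{j_0}})$. For large $j$ we have $1\le y_j\le3\log\psi(m_j)=o(j^2)$. If (\ref{eq:slow}) failed for all large $j$, then $y_{j+1}\ge(1+2/j)y_j$ for these $j$. This gives $\liminf y_j/j^2>0$, a contradiction. \qed

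Take a large $j$ satisfying (\ref{eq:slow}), and write
\[
m=m_j,\quad m'=m_{j+1},\quad L=m'-m,\quad b=b_{m'},\quad \eta=\frac{7\log\psi(m)}j .
\]
For both choices of $(m_j)$ made below we shall have $\eta\le1/10$. Then $e^{6\eta/7}\le1+\eta$, so $R_{m'}<(1+\eta)R_m$. Fix a safe situation $s$ of length $m$ such that $R=R(s)$ satisfies $R_{m'}<(1+\eta)R$. Changing the signs of all moves and bets if necessary, we assume $S_m\ge0$ in $s$.

For an extension $s'$ of $s$, let $S(s')$ be the sum of all its moves, and let
\[
G(s')=\frac{10b}R\log\frac{\K(s')}{\K(s)} .
\]
The condition $\K(s')<2$ means $G(s')<10b$. If $s'$ is safe and has length at most $m'$, then $G(s')\ge-10\eta b$, by the choice of $s$.

For $m\le n\le m'$, let $Q_n^*\subset Q_n$ be the set of states reached by safe extensions of $s$ of length $n$. We regard states of different rounds as distinct. For $q\in Q_n^*$ define the labels $a(q)$ and $U(q)$ by
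\[
a(q)=\inf G(s'),\qquad a(q)-U(q)=\inf\{G(s')-S(s')\},
\]
where both infima are over the safe extensions $s'$ of $s$ that lead to $q$. Since $|S(s')|\le b_n$,
\begin{equation}\label{eq:labels}
a(q)\ge-10\eta b,\qquad |U(q)|\le b_n\le b .
\end{equation}
The only state in $Q_m^*$ has $a=0$ and $U=S_m\ge0$.

\begin{lemma}\label{lem:step}
Let $m\le n<m'$, and let $q\in Q_n^*$ satisfy $a(q)\le b$. Put $\beta=10b\,\epsilon_{n+1}(q)/R$. Then for every $x\in[-1,1]$ the state $q'=T_{n+1}(q,x)$ belongs to $Q_{n+1}^*$, and
\begin{equation}\label{eq:step}
a(q')\le a(q)+\beta x,\qquad a(q')-U(q')\le a(q)-U(q)+\beta x-x .
\end{equation}
Moreover, for $0\le p\le1/2$,
\begin{equation}\label{eq:gap}
a(q')-pU(q')\le a(q)-pU(q)+(\beta-p)x-p\,|U(q')-U(q)-x| .
\end{equation}
\end{lemma}

\proof
Both infima for $q$ can be restricted to those $s'$ with $G(s')\le4b$. Indeed, $a(q)\le b$ and $a(q)-U(q)\le2b$, while $G(s')>4b$ implies $G(s')-S(s')>3b$. Take $s'$ with $G(s')\le4b$. From $\log(1+t)\le t$ we have $G(s'x)\le G(s')+\beta x$. For $x=-\operatorname{sign}\beta$ the capital does not increase, so $s'x$ is safe. This gives $|\beta|\le G(s')+10\eta b\le5b$. Hence for every $x$ we have $G(s'x)\le9b$, and $s'x$ is safe. Taking infima over $s'$ gives (\ref{eq:step}).

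Put $d=a(q)+\beta x-a(q')$ and $r=U(q')-U(q)-x$. Then (\ref{eq:step}) says that $d\ge0$ and $d+r\ge0$. For $0\le p\le1/2$ these imply $d+pr\ge p|r|$, which is (\ref{eq:gap}). \qed

\begin{lemma}\label{lem:far}
If $\nu=22b/L\le1/8$, then for some $n$ with $m<n\le m'$,
\[
w_n\ge\frac1{128\nu^2}\log\frac1{2\eta}.
\]
\end{lemma}

\proof
For $\eta\le p\le1/2$ let
\[
F_n(p)=\min_{q\in Q_n^*}\{a(q)-pU(q)\}.
\]
We have $F_m(p)\le0$. If $F_n(p)\le0$, then every minimizer has $a(q)\le pU(q)\le b$, and (\ref{eq:gap}) with $x=0$ gives $F_{n+1}(p)\le F_n(p)$. By induction, $F_n(p)$ is nonincreasing in $n$, and Lemma \ref{lem:step} applies to all minimizers.

By (\ref{eq:labels}), $F_{m'}(p)\ge-11pb$. So for each $p$, the inequality $F_n(p)-F_{n+1}(p)\le\nu p$ holds for at least half of the $L$ values of $n$. Integrating with respect to $dp/p$, we find an $n\in[m,m')$ for which the closed set
\[
A=\{p\in[\eta,1/2]: F_n(p)-F_{n+1}(p)\le\nu p\}
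\]
satisfies
\begin{equation}\label{eq:measure}
\int_A\frac{dp}p\ge\frac12\log\frac1{2\eta}.
\end{equation}

For $p\in A$ choose a minimizer $q_p$. Put $u_p=U(q_p)$, and let $\beta_p$ be the corresponding number in Lemma \ref{lem:step}. Let $\Gamma=U(Q_{n+1}^*)$, a set of at most $w_{n+1}$ points. By (\ref{eq:gap}),
\[
(p-\beta_p)x+p\operatorname{dist}(u_p+x,\Gamma)\le\nu p\qquad(|x|\le1).
\]
Hence $|\beta_p-p|\le\nu p$, and every point of $[u_p-1,u_p+1]$ is within $2\nu$ of $\Gamma$. Divide the line into the cells $[i/2,(i+1)/2)$, $i\in\mathbb Z$. The cells containing some $u_p$ have total length at most $4\nu w_{n+1}$, so there are at most $8\nu w_{n+1}$ of them.

Let $p<p'$ belong to $A$, with $u_p$ and $u_{p'}$ in the same cell. From $a(q_p)-pu_p\le a(q_{p'})-pu_{p'}$ we get
\[
a(q_p)-p'u_p\le F_n(p')+(p'-p)(u_{p'}-u_p)\le F_n(p')+\frac{p'-p}2 .
\]
Now apply (\ref{eq:gap}) to $q_p$, with $x=1$ and with $p'$ in place of $p$. This gives
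\[
-\nu p'\le F_{n+1}(p')-F_n(p')\le\frac{p'-p}2+\beta_p-p'\le\nu p-\frac{p'-p}2 .
\]
So $p\ge(1-4\nu)p'$, and $\log(p'/p)\le8\nu$. Thus $A$ is covered by at most $8\nu w_{n+1}$ intervals, each of measure at most $8\nu$ with respect to $dp/p$. Comparison with (\ref{eq:measure}) proves the lemma. \qed

Choose $m_j=\lceil e^{j/100}\rceil$. For large $j$ and $m<n\le m'$ we have $j\ge99\log n$ and $L\ge m'/101$. Hence
\[
\eta\le\frac{\log\psi(n)}{14\log n}\le\frac1{28},\qquad
\nu\le2222\,\frac{b_{m'}}{m'}\le2222\,\frac{\psi(n)}{\sqrt n}\le\frac18 .
\]
By Lemmas \ref{lem:reserve} and \ref{lem:far}, there is an absolute constant $c_1>0$ such that, for infinitely many $n$,
\[
w_n\ge c_1\frac{n\Lambda(n)}{\psi(n)^2}=c_1\frac{\Delta(n)}{\psi(n)^2}\,W_\psi(n).
\]
If $\gamma>10^{-6}$, then $\Delta/\psi^2\ge10^{-7}$ for large $n$. Theorem \ref{thm:lower} follows in this case.

\section{Rates close to the law of the iterated logarithm}
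\label{sec:lil}

It remains to prove Theorem \ref{thm:lower} for $\gamma\le10^{-6}$. This case also settles the memory needed for LIL.

\begin{theorem}\label{thm:lil}
Let $E$ be the event $\limsup_n|S_n|/\sqrt{2n\log\log n}\le1$. If $v_n/n\to\infty$, then a finite-state strategy with $w_n\le v_n$ for large $n$ weakly forces $E$. No finite-state strategy with $w_n=O(n)$ weakly forces $E$.
\end{theorem}

We first finish the proof of Theorem \ref{thm:lower}. Reality must now use almost the full variance of a fair coin and collect the rounding errors at the same time.

Let $\gamma\le10^{-6}$. We keep the notation of Section \ref{sec:lower}, now with $m_j=j!$, so that $L=jm$. Limits are taken as $j\to\infty$ along the indices satisfying (\ref{eq:slow}). Write $\psi=\psi(m')$ and $\Delta=\Delta(m')$. We have
\begin{equation}\label{eq:ll}
\ell_2(m')=\log j+\log\log j+o(1),\qquad \psi^2\le3\ell_2(m').
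\end{equation}
In particular $\eta\psi^2\to0$ and $\psi^2m/L\to0$. Put
\[
w=\max(L,w_m,\dots,w_{m'}),\qquad \sigma=\frac\psi{\sqrt L},\qquad H=\frac1\sigma,\qquad
h=\frac{\sigma L}{1000\,w}\le\frac\sigma{1000}.
\]
Then $b\le2\psi^2H$, and $10\eta b\le H\le b$ for large $j$. For $0\le t\le L$ and $u\in\mathbb R$ define
\[
\Phi_t(u)=10\eta b+\min\Bigl\{H,\ \min_{q\in Q^*_{m+t}}\bigl[a(q)+(u-U(q))^+\bigr]\Bigr\}.
\]

\begin{lemma}\label{lem:Phi}
{\rm (a)} We have $0\le\Phi_t\le2H$. Also $\Phi_0(u)=10\eta b$ for $u\le0$, and $\Phi_t(u)\ge H$ for $u\ge b_{m+t}+H$.

{\rm (b)} If $t<L$ and $x$ is a random variable in $[-1,1]$ with mean zero, then $\mathbb E\,\Phi_{t+1}(u+x)\le\Phi_t(u)$.

{\rm (c)} The set $N_t=\{u:\Phi_t(u+h)\ne\Phi_t(u)\}$ has Lebesgue measure at most $2H+wh$.
\end{lemma}

\proof
Part (a) follows from (\ref{eq:labels}) and the labels in round $m$.

Part (b) is clear if the minimum defining $\Phi_t(u)$ equals $H$. Otherwise it is attained at a state $q$ with $a(q)\le H\le b$. Since $a+(u-U)^+=\max(a,\,a-U+u)$, the inequalities (\ref{eq:step}) give $\Phi_{t+1}(u+x)\le\Phi_t(u)+\beta x$ for all $x\in[-1,1]$.

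For (c), note that $\Phi_t$ is continuous and piecewise linear with slopes $0$ and $1$, and is constant near $-\infty$. A minimum of affine functions is concave, so the slope can increase only at the points $U(q)$. Hence the slope is $1$ on at most $w$ intervals, whose total length is at most $2H$ by (a). Extending each of them to the left by $h$ covers $N_t$. \qed

Let $V$ be uniform on $[0,2]$, and let $\xi_1,\dots,\xi_L$ be random signs. For large $j$, $L$ is divisible by $32$. Put
\[
X_t=\xi_1+\dots+\xi_t,\qquad Y_t=(1-h)(X_t-V),\qquad \theta=\frac h{1-h}\le\sigma .
\]
Let $I_t=1$ if $t<L/16$ and $Y_t\notin N_t$, and let $I_t=0$ otherwise. Let $P$ be the law under which $\xi_{t+1}$ has conditional mean $\theta I_t$ given $V,\xi_1,\dots,\xi_t$.

Although $Y_t$ drifts upward under $P$, the process $\Phi_t(Y_t)$ is a supermartingale. If $I_t=0$, apply (b) with $u=Y_t$ and $x=(1-h)\xi_{t+1}$. If $I_t=1$, a shift by $h$ is free, because $\Phi_t(Y_t+h)=\Phi_t(Y_t)$. We then apply (b) with $u=Y_t+h$ and $x=(1-h)\xi_{t+1}-h$. This $x$ lies in $[-1,1]$ and has conditional mean zero.

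Put $\bar\psi=\psi+8/\psi$. Let $\tau$ be the first $t\in[L/16,L]$ with $X_t\ge\bar\psi\sqrt t$, and let $\tau=\infty$ if there is none. For $t$ in this range,
\[
b_{m+t}\le\psi\sqrt t+\frac{\psi m}{2\sqrt t}=\psi\sqrt t+o(H).
\]
On the other hand $h\bar\psi\sqrt L=O(\psi^2)=o(H)$, so on $\{\tau\le L\}$
\[
Y_\tau\ge\bar\psi\sqrt\tau-h\bar\psi\sqrt L-2\ge\psi\sqrt\tau+2H-o(H).
\]
Hence $\Phi_\tau(Y_\tau)\ge H$ by (a). Since $Y_0\le0$, Ville's inequality gives
\begin{equation}\label{eq:ville}
P(\tau\le L)\le\frac{10\eta b}H\le20\eta\psi^2 .
\end{equation}

We bound the same probability from below by a change of measure. Under $P_\lambda$ let $V$ be independent of the signs. Let $\bar P$ be the law obtained by drawing $\lambda$ uniformly from $[2\sigma,3\sigma]$ and then using $P_\lambda$. By the beta integral, for every possible value $i$ of $X_t$,
\[
\bar P(X_t=i)\le\frac1\sigma\int_{-1}^1P_\lambda(X_t=i)\,d\lambda=\frac2{\sigma(t+1)} .
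\]
These values are spaced $2$ apart. So for $t\ge L/32$ the density of $Y_t$ under $\bar P$ is at most $64/(\sigma L)$, and (c) gives
\[
\bar P(Y_t\in N_t)\le\frac{64(2H+wh)}{\sigma L}=\frac{128}{\psi^2}+0.064\le\frac18 .
\]
Apply Markov's inequality to the number of $t\in[L/32,L/16)$ with $I_t=0$. It shows that, with $\bar P$-probability at least $3/4$,
\begin{equation}\label{eq:active}
\sum_tI_t\ge\frac L{64}.
\end{equation}
Under each $P_\lambda$, the variables $X_t-\lambda t$ and $\sum_tI_t(\xi_{t+1}-\lambda)$ have mean zero and variance at most $L$. Since $\sigma L=\psi\sqrt L$, Chebyshev's inequality shows that, with $\bar P$-probability $1-O(\psi^{-2})$,
\begin{equation}\label{eq:typical}
X_{L/16}<\frac{\sigma L}4,\qquad X_L\ge\frac{3\sigma L}2,\qquad
\sum_tI_t(\xi_{t+1}-\lambda)\ge-\frac{\sigma L}{128}.
\end{equation}
Suppose that (\ref{eq:active}) and (\ref{eq:typical}) hold. Then $L/16<\tau\le L$. Since $\lambda-\theta\ge\sigma$, we also have
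\[
J:=\sum_{t<L/16}\log(1+\theta I_t\xi_{t+1})\ge\theta\sum_tI_t(\xi_{t+1}-\theta)
\ge\frac{h\sigma L}{128}=\frac{L\psi^2}{128000\,w}=:g .
\]
So the event $A=\{L/16<\tau\le L,\ J\ge g\}$ has $\bar P(A)\ge1/2$.

The event $A$ is determined at time $\tau$, and we compare the laws of $(V,\xi_1,\dots,\xi_\tau)$ on it. First, $dP/dP_0=e^J\ge e^g$. Second, $0<X_\tau\le\bar\psi\sqrt\tau+1$, because $\tau>L/16$. The likelihood is maximized at the mean $X_\tau/\tau$, so (\ref{eq:kl}) gives, for every $\lambda$,
\[
\log\frac{dP_\lambda}{dP_0}\le\tau D\Bigl(\frac{X_\tau}\tau\Bigr)\le\frac{\bar\psi^2}2+o(1)\le\frac{\psi^2}2+9 .
\]
The same bound holds for the mixture $\bar P$. Therefore
\[
P(\tau\le L)\ge P(A)\ge\frac12\exp\Bigl(g-\frac{\psi^2}2-9\Bigr).
\]
Combining this with (\ref{eq:ville}), (\ref{eq:ll}) and (\ref{eq:regular}), we obtain
\begin{align*}
g&\le\frac{\psi^2}2+\log\eta+2\log\psi+O(1)\\
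&\le\frac\Delta2+\log\log j+\log\log\psi+2\log\psi+O(1)\\
&\le\frac\Delta2+(2+o(1))\,\ell_3(m')\le2\Delta .
\end{align*}
That is, $w\ge L\psi^2/(256000\,\Delta)$. Since $\gamma\le10^{-6}$, the right-hand side exceeds $L$ for large $j$. So $w=w_n$ for some $n\in[m,m']$. Finally, $L\ge m'/2$, $\psi^2\ge2\ell_2(m')$ and $\Delta(n)/n$ is nonincreasing, so
\[
256000\,w_n\ge\frac{m'\ell_2(m')}{\Delta(m')}\ge\frac{n\ell_2(n)}{\Delta(n)}\ge W_\psi(n).
\]
This holds for infinitely many $n$, which proves Theorem \ref{thm:lower}. \qed

\noindent{\bf Proof of Theorem \ref{thm:lil}:}\quad
Use the strategy (\ref{eq:first}) with $\phi^2=2\ell_2+4\ell_3$ and $h_n=2B_n/(v_n-1)$. Then $w_n\le v_n$ and $h_n=o(\sqrt{\ell_2(n)/n})$, so (\ref{eq:firstbound}) implies $E$.

Conversely, a strategy weakly forcing $E$ weakly forces $E_\psi$ with $\psi^2=(2+\gamma)\ell_2$, for every $\gamma>0$. This $\psi$ is regular, and $W_\psi(n)\sim n/\gamma$. By Theorem \ref{thm:lower}, $\limsup_nw_n/n\ge c_0/\gamma$ for every $\gamma>0$. \qed

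\begin{remark}
Some sequences $\psi$ satisfy (\ref{eq:EFKP}) but are not regular, for example because $\Delta/\ell_3\to3$. Theorem \ref{thm:upper}(i) applies to them, but we have not determined the exact order of the memory they need.
\end{remark}

\appendix
\section{Summary of the mixture of Sasai, Miyabe and Takemura}

We construct the functions in (\ref{eq:f}). They are mixtures of the kind studied by Robbins and Siegmund \cite{RS}. The weights and the estimate are adapted from Section 3 of \cite{SMT}.

Write $\phi_k=\phi(k)$. By (\ref{eq:EFKP}), $\phi_k\to\infty$, and there are positive numbers $d_k\uparrow\infty$ such that the weights $p_k=d_k\phi_ke^{-\phi_k^2/2}/k$ have sum $1$. The numbers $\lambda_k=\phi_k/\sqrt k$ are bounded, so
\[
f_n(u)=\sum_{k\ge1}p_k\frac{\cosh(\lambda_ku)}{(\cosh\lambda_k)^n}
\]
is finite, positive, even and convex. Clearly $f_0(0)=1$, and the recursion in (\ref{eq:f}) follows from the addition formula for $\cosh$.

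Let $n$ be large and $n-n/\phi_n\le k\le n$. Then $1\le\phi_k\le\phi_n$, and $r=\sqrt{n/k}$ satisfies $0\le r-1\le1/\phi_n$. Using $e^y/2\le\cosh y\le e^{y^2/2}$, we see that the $k$-th term of $f_n(B_n)$ is at least
\[
\frac{d_k\phi_k}{2k}\exp\Bigl(-\frac{\phi_k^2(r-1)^2}2+r\phi_k(\phi_n-\phi_k)\Bigr)
\ge\frac{d_k\phi_k(1+\phi_n-\phi_k)}{2n\sqrt e}\ge\frac{d_k\phi_n}{2n\sqrt e}.
\]
There are at least $n/\phi_n$ such $k$, and all of them are at least $n/2$. Hence $f_n(B_n)\ge d_{\lceil n/2\rceil}/(2\sqrt e)\to\infty$.

\end{document}
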